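\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\ii{{\rm i}}
\def\Ai{{\rm Ai}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Local Limit Theorems for Self-Interacting\\
Random Walks at Deterministic Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the local limit theorem at deterministic times for nearest-neighbour
walks on $\Z$ in which the weight of an edge depends on the number of its
previous crossings. The result covers the `true' self-avoiding walk, walks with
subexponential or polynomial self-repulsion, and asymptotically free walks.
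T\'oth found their local limits in 1994--1996 at an independent geometric time,
and left open the problem of removing this randomisation. In particular, we show
that the `true' self-avoiding walk is at the origin at an even time $n$ with
probability asymptotic to $Cn^{-2/3}$, with an explicit $C$. The theorem also
applies to recurrent excited random walks with diffusive scaling.

The local probability is an atom of the renewal measure of crossing times, and
these times are areas under Markov chains with asymptotically zero drift.
Power test functions and a diffusion approximation give the asymptotics on
growing intervals. They also give a coupling which carries these asymptotics
down to a single point.
\end{abstract}

\section{Introduction}

Let $w:\Z^+\to(0,\infty)$ be a weight function. The {\it self-interacting random
walk} $X=\{X_n,n\ge0\}$ starts at $0$, makes steps $\pm1$, and obeys the rule
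\[
\P\{X_{n+1}=X_n+1\mid X_0,\ldots,X_n\}=\frac{w(r_n)}{w(r_n)+w(l_n)},
\]
where $r_n$ and $l_n$ count the crossings, up to time $n$ and in either
direction, of the edges to the right and to the left of $X_n$.

Let $T_{k,j}$ be the time at which the $j$th crossing of the edge $\{k,k+1\}$ is
completed. These times generate the renewal measure
\[
\mathcal H_k(B):=\sum_{j\ge1}\P\{T_{k,j}\in B\}.
\]
Since $X_n$ has the parity of $n$,
\begin{equation}\label{eq:renewal}
\P\{X_n=k\}=\mathcal H_{k-1}\{n\}+\mathcal H_k\{n\}
\quad\mbox{for }n\ge1,\ k\equiv n\pmod 2.
\end{equation}
Our aim is to find the asymptotics of this probability as $n\to\infty$,
uniformly in $k$.

For constant $w$ the answer is the de Moivre--Laplace theorem. For other weights
the walk is not Markovian. The weight $w(i)=e^{-gi}$ gives the bond version of
the `true' self-avoiding walk of Amit, Parisi and Peliti~\cite{APP}. T\'oth
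studied it in~\cite{T95}. He treated subexponential weights in~\cite{T94}, and
polynomially decreasing and asymptotically constant weights in~\cite{T96}.
In each case he proved a Ray--Knight theorem and deduced a local limit theorem
for the walk stopped at an independent geometric time with large mean. This
determines the asymptotics of the Laplace transform of \eqref{eq:renewal} in
$n$. The passage to a fixed $n$ needs a Tauberian argument, which was left open.

Later work at deterministic times concerns weak convergence. Davis~\cite{D96}
showed that once-reinforced walks converge to Brownian motion perturbed at its
extrema. Kosygina, Mountford and Peterson~\cite{KMP} extended this to
asymptotically free walks, and proved that polynomially self-repelling walks do
not converge to such a process. Kosygina and Peterson~\cite{KP} proved that the
`true' self-avoiding walk converges to the true self-repelling motion of T\'oth
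and Werner~\cite{TW}. None of these results gives the probability of a single
site, and we are not aware of a local theorem at deterministic times for any of
the four classes. The closest work we know is that of Mountford, Pimentel and
Valle~\cite{MPV}. They used local estimates for crossing times to remove the
geometric time in a different model, with directed edges, where the limiting
local time profile is deterministic. Local theorems for the area under an
excursion of an ordinary random walk are proved in~\cite{DKoW}.

Our plan resembles that in the renewal theory of Denisov, Korshunov and
Wachtel~\cite{DKW} for Markov chains with asymptotically zero drift. They use
the Green function of an approximating diffusion to build a process which is
nearly a martingale. This gives the renewal measure of growing intervals, and
the Choquet--Deny theorem then gives it on bounded ones. We follow the same order of
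steps for $\mathcal H_k$, using power test functions and Fourier inversion. Here, however, the diffusion approximation reaches only
intervals of length of order $n$, so we need approximate translation invariance
on every scale between $1$ and $n$. We obtain it by applying a power test
function to the difference of two copies of the chain. The copies
are made to meet after enclosing an area of a prescribed order. This adapts the
coupling proof of the Choquet--Deny theorem (see~\cite{Lind}) and is the main new
step of the paper.

\subsection{Main results on self-interacting walks}

We consider weights of the following types:
\begin{itemize}
\item[(E)] $w(i)=\exp(-gi^\kappa)$, where $g>0$ and $0<\kappa\le1$;
\item[(P)] $i\,(w(i)/w(i+1)-1)\to\alpha\in(0,\infty)$;
\item[(F)] $w$ is monotone, $w(i)\to1$ and $w(i+1)-w(i)=o(1/i)$.
\end{itemize}
They include the weights of~\cite{T94,T95,T96}. Put $\nu=(1+\kappa)/(2+\kappa)$
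in case (E), and $\nu=1/2$ in cases (P) and (F).

\begin{theorem}\label{thm:sirw}
Let $w$ satisfy {\rm (E)}, {\rm (P)} or {\rm (F)}. There is a continuous
probability density $\varphi$, with $\varphi(0)>0$, such that for every $q\ge0$,
\begin{equation}\label{eq:llt}
\sup_{k\equiv n\,({\rm mod}\,2)}\Bigl(1+\frac{|k|}{n^\nu}\Bigr)^q\,
\Bigl|\frac{n^\nu}{2}\P\{X_n=k\}-\varphi\Bigl(\frac{k}{n^\nu}\Bigr)\Bigr|\to0
\quad\mbox{as }n\to\infty.
\end{equation}
\end{theorem}

The density is given by \eqref{eq:phi} below. The theorem implies weak
convergence of $X_n/n^\nu$, which the papers cited above do not provide for
polynomial or subexponential repulsion.

\begin{corollary}\label{cor:tsaw}
Let $w(i)=e^{-gi}$ and
$b_g:=\sum_{i\in\Z}i^2e^{-gi^2}\big/\sum_{i\in\Z}e^{-gi^2}$. Then, along even $n$,
\[
\P\{X_n=0\}\sim 2(18b_g)^{1/3}\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)^3}\;n^{-2/3}.
\]
\end{corollary}

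We do not treat the weakly reinforced walks of~\cite{T97}, whose weights grow to
infinity. Their local time profiles obey a law of large numbers and call for a
different argument.

\subsection{Walks driven by independent stacks}

Theorem~\ref{thm:sirw} is a special case of a more general result. Attach to each
$x\in\Z$ a random sequence of signs $\pm1$, called a {\it stack}. On its $i$th
visit to $x$, the walk takes the step given by the $i$th entry of that stack.
We assume the following.
\begin{itemize}
\item The stacks are independent. Those at positive sites have a common law, and
so do those at negative sites.
\item Each stack a.s.\ has infinitely many entries of each sign, and begins with
any given finite word with positive probability.
\end{itemize}

Let $R_x(h)$ be the number of pluses before the $h$th minus in the stack at $x$,
and $L_x(h)$ the number of minuses before the $h$th plus. Set $R_x(0)=L_x(0)=0$.
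We consider six families of jumps $\xi(h)$, $h\ge1$:
\[
\begin{array}{lll}
\mbox{outward:}& R_1(h)-h,& L_{-1}(h)-h;\\
\mbox{inward:}& L_1(h)+1-h,\quad& R_{-1}(h)+1-h;\\
\mbox{central:}& L_0(h)-h,& R_0(h)-h.
\end{array}
\]
Fix $\beta\in[0,1]$ and $b>0$. We require of all six families that
\begin{equation}\label{A1}
\E|\xi(h)|^q\le C_qh^{q\beta/2}\quad\mbox{for all }h\ge1,\ q\ge1.
\end{equation}
We require of each outward and inward family, with its own $\mu\in\R$, that
\begin{gather}
h^{1-\beta}\E\xi(h)\to\mu,\qquad h^{-\beta}\E\xi^2(h)\to b
\quad\mbox{as }h\to\infty,\label{A2}\\
\liminf_{h\to\infty}\ \min_{|i|\le Ah^{\beta/2}}h^{\beta/2}\P\{\xi(h)=i\}>0
\quad\mbox{for every }A>0.\label{A3}
\end{gather}
Finally, with $\delta:=(4\mu+2(1-\beta)b)/((2-\beta)b)$, we assume that
\begin{equation}\label{A4}
\delta<2\mbox{ for the outward families},\qquad
\delta>0\mbox{ for the inward families}.
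\end{equation}

\begin{theorem}\label{thm:stack}
Assume \eqref{A1}--\eqref{A4} and put $\nu=(2-\beta)/(3-\beta)$. Then
\eqref{eq:phi} defines a continuous probability density $\varphi$ with
$\varphi(0)>0$, and \eqref{eq:llt} holds.
\end{theorem}

We deduce this from a joint local theorem for the edge crossed at time $n$ and
the number of its crossings. The variables $\mathcal T_{x,y}$ are defined in the
next subsection. Note that the parity of $T_{k,j}$ is not random.

\begin{theorem}\label{thm:cross}
Under the conditions of Theorem~\ref{thm:stack}, $\mathcal T_{x,y}$ has a
continuous density $f_{x,y}$ for all $x\in\R$ and $y>0$. If $n\to\infty$,
$k/n^\nu\to x$, $j/(2n^{1-\nu})\to y$, and $n$ has the parity of $T_{k,j}$, then
\begin{equation}\label{eq:cross}
n\P\{T_{k,j}=n\}\to2f_{x,y}(1).
\end{equation}
Moreover, for all $k\in\Z$ and $j,n,q\ge1$,
\begin{equation}\label{eq:dom}
n\P\{T_{k,j}=n\}\le C_q\bigl(1+|k|/n^\nu+j/n^{1-\nu}\bigr)^{-q}.
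\end{equation}
\end{theorem}

Excited random walks give a second application. Fix $M\ge1$ and attach to the
sites independent copies of a random vector $(p_1,\ldots,p_M)\in(0,1)^M$. On its
$i$th visit to a site, the walk steps to the right with probability $p_i$ if
$i\le M$, and with probability $1/2$ otherwise.

\begin{example}\label{ex:cookie}
Let $\vartheta:=\sum_{i\le M}\E(2p_i-1)\in(-1,1)$. Then the excited random walk
satisfies \eqref{eq:llt} under the annealed law, with $\nu=1/2$.
\end{example}

Weak convergence in this regime is due to Dolgopyat~\cite{Dol}; see
also~\cite{DK}.

\subsection{Limiting diffusions}

For an outward or inward family, let $Y$ solve
\begin{equation}\label{eq:besq}
dY=\delta\,dt+2\sqrt{Y^+}\,dW,
\end{equation}
where $W$ is a Brownian motion. This equation is well posed, and while $Y\ge0$
it defines the squared Bessel process of dimension $\delta$; see
\cite[Ch.~IX and XI]{RY}. For an outward family $Y$ hits $0$ a.s., and we stop it
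there. For an inward family $Y$ stays non-negative and is not stopped. Define
$\Lambda\ge0$ by
\[
Y=c_*\Lambda^{2-\beta},\qquad c_*:=\frac{4}{(2-\beta)^2b}.
\]
On $(0,\infty)$ the generator of $\Lambda$ is
$\mathcal A=\frac b2y^\beta\frac{d^2}{dy^2}+\mu y^{\beta-1}\frac d{dy}$.

For $x\ge0$, take two independent paths started at $y$. The first follows the
outward diffusion of $R_1$. The second follows the inward diffusion of $L_1$ for
time $x$, and then the outward diffusion of $L_{-1}$. Let $\mathcal T_{x,y}$ be
twice the total area under the two paths. For $x\le0$, interchange left and
right. The two definitions agree at $x=0$. The limiting density is
\begin{equation}\label{eq:phi}
\varphi(x):=2\int_0^\infty f_{x,y}(1)\,dy.
\end{equation}

We compute $\varphi(0)$. By scaling, $\mathcal T_{0,y}$ has the law of
$y^{3-\beta}\mathcal T_{0,1}$. Hence
$2\int_0^\infty f_{0,y}(t)dy=t^{-\nu}\varphi(0)$, and integration against
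$e^{-t}dt$ gives
\begin{equation}\label{eq:phi0}
\varphi(0)=\frac{2}{\Gamma(1-\nu)}\int_0^\infty\E e^{-\mathcal T_{0,y}}\,dy>0.
\end{equation}
For $w(i)=e^{-gi}$ we shall see that $\beta=\mu=0$ and $b=b_g$. By the
Feynman--Kac formula, $\E e^{-\mathcal T_{0,y}}=F^2(y)$, where $F$ is the bounded
solution of $\frac b2F''=2yF$ with $F(0)=1$. That is,
$F(y)=\Ai((4/b)^{1/3}y)/\Ai(0)$. Since
\[
\int_0^\infty\Ai^2(y)dy=\Ai'(0)^2,\qquad
\frac{\Ai'(0)}{\Ai(0)}=-3^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)},
\]
Corollary~\ref{cor:tsaw} follows from Theorem~\ref{thm:sirw} and \eqref{eq:phi0}.

The diffusion also supplies our test functions. We have
\begin{equation}\label{eq:gen}
\mathcal Ay^\rho=\rho\bigl(\mu+(\rho-1)b/2\bigr)y^{\rho-2+\beta}.
\end{equation}
So optional stopping for $\Lambda^\rho$ evaluates the Green function of $\Lambda$
against the weight $y^{\rho-2+\beta}$. The next section transfers this to the
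chains. Power test functions for such chains go back to Lamperti~\cite{Lamp}.

\section{Preliminary bounds for Green functions}\label{sec:green}

Conditions \eqref{A1}--\eqref{A4} are in force until the end of
Section~\ref{sec:proofs}. Positive constants $c$, $C$, $C_q$ may change from line
to line, and depend only on the laws of the stacks and on the indicated index.
We write
\[
N:=n^\nu,\qquad H:=n^{1-\nu},\qquad\mbox{so that}\quad
N=H^{2-\beta},\quad n=H^{3-\beta}.
\]

An {\it outward chain} is a Markov chain on $\Z^+$ with jumps from one outward
family, absorbed at $0$. An {\it inward chain} is defined likewise and lives on
$\{1,2,\ldots\}$. A {\it profile chain} makes a fixed number, possibly zero, of
steps of an inward chain, then at most one central step, and then moves as an
outward chain. For any such chain $Z$ and any $\ell\ge1$, put
\[
\tau_\ell:=\min\{i\ge0:Z_i=0\mbox{ or }Z_i\ge\ell\}.
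\]
The {\it area} of a profile chain is $S:=\sum_{i\ge1}Z_i$.

\subsection{Occupation and exit times}

\begin{lemma}\label{lem:band}
For every profile or inward chain, and all $h,t,q\ge1$,
\[
\P_h\Bigl\{\max_{i\le t}|Z_i-h|>h/2\Bigr\}\le C_q(t/h^{2-\beta})^q.
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon:=t/h^{2-\beta}$ is small. Stop the chain when it
leaves $[h/2,3h/2]$ and take its Doob decomposition. There is at most one central
step, so up to time $t$ the predictable part is at most
$C(th^{\beta-1}+h^{\beta/2})\le Ch\sqrt\varepsilon\le h/4$ in absolute value. By
Burkholder's inequality and \eqref{A1}, the maximum of the martingale part has
$2q$th moment at most $C_q(th^\beta)^q=C_q\varepsilon^qh^{2q}$. Now apply
Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:green}
{\rm (i)} An outward chain is absorbed a.s. There is $\rho\in(0,2-\beta)$ such
that, for all $h,\ell\ge1$,
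\[
\E_h\sum_{i:\,Z_i\ge1}Z_i^{\rho-2+\beta}\le Ch^\rho,\qquad
\P_h\Bigl\{\sup_iZ_i\ge\ell\Bigr\}\le C(h/\ell)^\rho.
\]
{\rm (ii)} For an inward chain there is $\rho\in(0,2-\beta)$ such that, for all
$h,\ell\ge1$,
\[
\E_h\sum_{i<\tau_\ell}Z_i^{\rho-2+\beta}\le C\ell^\rho.
\]
{\rm (iii)} Every profile chain satisfies
$\P_h\{\tau_\ell>t\}\le C\exp(-ct/\ell^{2-\beta})$.
\end{lemma}

\begin{proof}
For $\rho>0$ and $u\ge-1$,
\[
(1+u)^\rho=1+\rho u+\tfrac12\rho(\rho-1)u^2+O(|u|^3+|u|^{\rho\vee3}).
\]
Taking $u=\xi(h)/h$ and using \eqref{A1} and \eqref{A2}, we get the discrete form
of \eqref{eq:gen}:
\begin{equation}\label{eq:taylor}
\E(h+\xi(h))^\rho-h^\rho=\rho\bigl(\mu+(\rho-1)b/2+o(1)\bigr)h^{\rho-2+\beta}.
\end{equation}

(i) The inequality $\delta<2$ means that $1-2\mu/b>0$. Choose
$0<\rho<\min(1,1-2\mu/b)$ and put $G(h)=h^\rho+K\I\{h\ge1\}$. From every $h\ge1$
the chain jumps to $0$ with positive probability. By \eqref{eq:taylor}, for $K$
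large the drift of $G$ is therefore at most $-ch^{\rho-2+\beta}$ at every
$h\ge1$. Thus $G(Z_i)$ is a non-negative supermartingale, and both bounds follow.
They show that the path is a.s.\ bounded and has finitely many positive terms.

(ii) The inequality $\delta>0$ means that $1-2\mu/b<2-\beta$. Choose a positive
$\rho$ strictly between these numbers and put $G(h)=(h\vee K)^\rho$. For $K$
large, the drift of $G$ is at least $ch^{\rho-2+\beta}$ at $h>K$. At $h\le K$ the
function $G$ is minimal and the chain can jump above $K$, so the same bound holds
with a smaller $c$.

Now replace $G$ by $G\wedge(2\ell)^\rho$, where $2\ell\ge K$. At $h<\ell$ this
lowers the drift by at most
\[
\E\{(2\xi(h))^\rho;\ \xi(h)>\ell\}\le C\ell^{\rho-3+3\beta/2}
=o(\ell^{\rho-2+\beta}).
\]
For large $\ell$ the lower bound on the drift persists, with $c/2$ in place of
$c$, and optional stopping proves (ii). Bounded $\ell$ are covered by
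monotonicity.

(iii) Since $\rho<2-\beta$, parts (i) and (ii) give
$\sup_h\E_h\tau_\ell\le C\ell^{2-\beta}$ for outward and inward chains. The Markov
property turns this into the exponential bound. If $\tau_\ell>t$ for a profile
chain, then one of its two homogeneous parts stays in $(0,\ell)$ for at least
$t/2-1$ steps.
\end{proof}

\subsection{Crossing times as areas}

The next lemma is the classical Ray--Knight representation; compare
\cite{KKS,T95}. The case $k<0$ reduces to $k\ge0$ by reflection.

\begin{lemma}\label{lem:rk}
For $k\ge0$ and $j\ge1$, the time $T_{k,j}$ is a.s.\ finite and
\begin{equation}\label{eq:rk}
T_{k,j}=j-k+2(S^++S^-),
\end{equation}
where $S^\pm$ are the areas of independent profile chains $Z^\pm$. The chain
$Z^+$ is the outward chain of $R_1$ started at $\lfloor j/2\rfloor$. The chain
$Z^-$ starts at $\lceil j/2\rceil$, makes $k$ inward steps of $L_1$ and one
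central step of $L_0$, and continues as the outward chain of $L_{-1}$.
\end{lemma}

\begin{proof}
Let $U_x$ count the steps $x\to x+1$ and $D_x$ the steps $x+1\to x$.

First count over the whole trajectory. If $X_n\to+\infty$, then
$U_x=D_x+1<\infty$ for all $x\ge0$, and hence $1\le U_{x+1}\le R_{x+1}(U_x)$. The
maps $R_x$ are non-decreasing, so $R_x\circ\cdots\circ R_1(U_0)\ge1$ for all $x$.
This has probability zero, by Lemma~\ref{lem:green}(i) applied to each possible
value of $U_0$. The case $X_n\to-\infty$ is symmetric. So some site is visited
infinitely often. Every stack has infinitely many entries of each sign, so every
edge is crossed infinitely often.

Now count up to time $T_{k,j}$. We have $U_k=\lceil j/2\rceil$ and
$D_k=\lfloor j/2\rfloor$. For $x\ne k$ we have $U_x-D_x=\I\{0\le x<k\}$. The last
departure from a site $x>k$, if there is one, is to the left. The last departure
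from $x\le k$ is to the right. Therefore
\[
D_x=R_x(D_{x-1})\quad(x>k),\qquad U_{x-1}=L_x(U_x)+\I\{x\ge1\}\quad(x\le k).
\]
Put $Z_i^+=D_{k+i}$ and $Z_i^-=U_{k-i}$, and sum $U_x+D_x$ over all $x$.
\end{proof}

\section{Crossing times on growing intervals}

For the weights of~\cite{T94,T95,T96}, the result of this section is essentially
contained in T\'oth's Ray--Knight theorems. We derive it in the present
generality from Lemma~\ref{lem:green}.

We use the following diffusion approximation \cite[Ch.~7, Theorem~4.1]{EK}.
Consider processes $Y^{(n)}$ with converging initial values, each the sum of a
predictable part $B^{(n)}$ and a martingale with predictable quadratic variation
$A^{(n)}$. Suppose that, on bounded time intervals and up to the exit of
$Y^{(n)}$ from any bounded interval,
\begin{itemize}
\item the largest jumps of $Y^{(n)}$ and $B^{(n)}$ tend to $0$ in $L^2$, and that
of $A^{(n)}$ in $L^1$;
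\item $B^{(n)}(t)-\delta t$ and $A^{(n)}(t)-4\int_0^t(Y^{(n)})^+$ tend to $0$
uniformly in probability.
\end{itemize}
Then $Y^{(n)}$ converges weakly to the solution of \eqref{eq:besq}.

\begin{proposition}\label{prop:weak}
If $n\to\infty$, $k/N\to x$ and $j/(2H)\to y>0$, then
$T_{k,j}/n\Rightarrow\mathcal T_{x,y}$.
\end{proposition}

\begin{proof}
We may take $k\ge0$. Consider the jump of $c_*Z^{2-\beta}$ at $Z=h$, for an
outward or inward chain. By \eqref{eq:taylor} with $\rho=2-\beta$ and
$\rho=4-2\beta$, its mean tends to $\delta$ and its variance is asymptotic to
$4c_*h^{2-\beta}$. By \eqref{A1}, its fourth moment is $O(h^{4-2\beta})$. Put
$Y^{(n)}(t)=c_*Z_{\lfloor tN\rfloor}^{2-\beta}/N$. These estimates give the
conditions above, provided the time spent in each fixed finite set is $o(N)$ in
probability.

For an inward chain and fixed $K$ and $r$, Lemma~\ref{lem:green}(ii) shows that
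the mean time spent in $[1,K]$ before $\tau_{rH}$ is $O(H^\rho)=o(N)$. So
$Z_{\lfloor tN\rfloor}/H$ converges to the inward diffusion. In particular,
\begin{equation}\label{eq:inward}
\Bigl(\frac1n\sum_{i=1}^kZ_i^-,\ \frac{Z_k^-}{H}\Bigr)\Rightarrow
\Bigl(\int_0^x\Lambda(t)dt,\ \Lambda(x)\Bigr).
\end{equation}

Next, start an outward chain at $h\le\varepsilon H$. By
Lemma~\ref{lem:green}(i),
\begin{equation}\label{eq:rest}
\P_h\Bigl\{\sup_iZ_i\ge H\Bigr\}\le C\varepsilon^\rho,\qquad
\E_h\sum_{i<\tau_H}Z_i\le CH^{3-\beta-\rho}h^\rho\le C\varepsilon^\rho n.
\end{equation}
Thus $S/n\to0$ in probability if $h/H\to0$.

If $h/H\to y'>0$, fix $\varepsilon<y'$. The diffusion approximation, localised
to $\{Z>\varepsilon H/2\}$, gives convergence up to the first passage below
$\varepsilon H$. Indeed, for the limit this passage time is a.s.\ finite and is
an a.s.\ continuous functional of the path. The area after the passage is
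controlled by \eqref{eq:rest}. Letting $\varepsilon\to0$, we see that $S/n$
converges weakly to the area under the outward diffusion started at $y'$.

By \eqref{A1}, the central step moves $Z^-$ by $o(H)$ in probability. It remains
to combine the last two paragraphs with \eqref{eq:inward} by the Markov property,
and to use \eqref{eq:rk}, where $j-k=o(n)$.
\end{proof}

\section{On two copies of a chain with a common endpoint}

In this section we show that the law of the area is smooth on all scales below
its typical size. For each frequency $\theta$ we cut the path into blocks on
which the area fluctuates by at least a constant times $1/\theta$.

\begin{lemma}\label{lem:block}
There is $\lambda_0$ with the following property. Let $h\ge1$, $0<\theta\le\pi$
and $\lambda:=\theta h^{3-\beta}\ge\lambda_0$. Then there is a positive integer
$t\le Ch^{2-\beta}\lambda^{-1/2}$ such that every outward and inward chain
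satisfies
\begin{equation}\label{eq:block}
\sum_{z'}\bigl|\E_z\{e^{\ii\theta(Z_1+\cdots+Z_t)};\ Z_t=z'\}\bigr|\le1-c
\quad\mbox{for all }z\in[h/2,3h/2].
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=h^{\beta/2}$ and $s=\lfloor(\theta\sigma)^{-2/3}\rfloor$. Then
\begin{equation}\label{eq:scales}
s\le h^{2-\beta}\lambda^{-2/3},\qquad
h^{2-\beta}\ge h^{(3-\beta)/2}\ge(\lambda/\pi)^{1/2}.
\end{equation}
So $h$ is large when $\lambda_0$ is, and both $t=2s+1$ and $t=2$ have the
required size. We distinguish two cases by a large integer $s_0$, which is fixed
in the first of them.

\underline{Case $s\ge s_0$.} Take $t=2s+1$. Let $Z$ and $Z'$ be independent
copies started at $z$, and put $D_i=(Z_i-Z_i')/\sigma$. While both copies are in
$I:=[h/4,3h]$, the next increment $\zeta$ of $D$ satisfies, given the past,
\[
|\E\zeta|\le Ch^{\beta/2-1},\qquad\E\zeta^2\ge c,\qquad\E|\zeta|^3\le C.
\]
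Our test function is $|u|^{1/2}$, the Green potential of $|u|^{-3/2}/8$ for
Brownian motion killed at $0$. For all real $a$ we have
$|1+a|^{1/2}\le1+a/2-a^2/8+C|a|^3$. For $|u|\le\sqrt s$ we have
$|u\,\E\zeta|\le C\lambda^{-1/3}$, by \eqref{eq:scales}. Hence there are $A$ and
$c_1>0$ such that, for $\lambda_0$ large,
\begin{equation}\label{eq:sqrt}
\E|u+\zeta|^{1/2}-|u|^{1/2}\le-c_1|u|^{-3/2}\le-c_1s^{-3/4}
\quad\mbox{if }A<|u|\le\sqrt s.
\end{equation}

Fix $\varepsilon>0$ with $(2\varepsilon)^{1/2}+\varepsilon^{1/2}/c_1\le1/2$, and
consider the event
\[
\mathcal E:=\Bigl\{1<\theta\sigma\sum_{i=1}^sD_i<2,\ \
|D_s|<\varepsilon\sqrt s\Bigr\}.
\]
Take any sequence of parameters with $s\to\infty$, $\lambda\to\infty$ and
$z/h\to r\in[1/2,3/2]$. In $s$ steps each copy moves by
$O(\sigma\sqrt s)=o(h)$ in probability, as in the proof of
Lemma~\ref{lem:band}. The accumulated drift of $D$ is $o(\sqrt s)$. By the
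martingale functional central limit theorem, $D_{\lfloor s\,\cdot\rfloor}/\sqrt s$
converges to $(2br^\beta)^{1/2}W$. Also $\theta\sigma s^{3/2}\to1$, and the
vector $(\int_0^1W,W(1))$ has a positive density on $\R^2$. It follows that
there is $c_2>0$ with $\P\{\mathcal E\}\ge c_2$ for all sufficiently large $s_0$
and $\lambda_0$. We fix such an $s_0$.

Let $\tau$ be the first $i\ge s$ at which $|D_i|\le A$, or $|D_i|>\sqrt s/2$, or
one of the copies is outside $I$. By \eqref{eq:sqrt} and optional stopping,
\[
\P\{|D_\tau|>\sqrt s/2\mid\mathcal E\}\le(2\varepsilon)^{1/2},\qquad
\E\{\tau-s\mid\mathcal E\}\le\varepsilon^{1/2}s/c_1.
\]
By Lemma~\ref{lem:band} and \eqref{eq:scales}, for $\lambda_0$ large the
probability that a copy leaves $I$ by time $2s$ is at most $c_2/4$. So with
probability at least $c_2/4$ all of the following hold: $\mathcal E$ occurs,
$\tau\le2s$, both copies are in $I$ at time $\tau$, $|D_\tau|\le A$, and
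$|D_i|\le\sqrt s/2$ for $s\le i\le\tau$. Since $\theta\sigma s^{3/2}\le1$, on this
event
\begin{equation}\label{eq:phase}
\frac12\le\theta\sum_{i=1}^\tau(Z_i-Z_i')\le\frac52.
\end{equation}

Now change the joint law after time $\tau$. Couple the next steps maximally, and
let the copies move together if they have met. Each copy keeps its law. By
\eqref{A3}, the transition laws from two points of $I$ at distance at most
$A\sigma$ have overlap at least $c_3>0$. So, with probability at least
$c_2c_3/4$, we have $Z_t=Z_t'$ and \eqref{eq:phase} holds with $t$ in place of
$\tau$. Averaging over the two copies gives, for every complex function $f$ with
$|f|\le1$,
\[
\bigl|\E_ze^{\ii\theta(Z_1+\cdots+Z_t)}f(Z_t)\bigr|
\le1-\frac{c_2c_3}{4}\Bigl(1-\cos\frac14\Bigr).
\]
The supremum over $f$ of the left side is the sum in \eqref{eq:block}.

\underline{Case $s<s_0$.} Take $t=2$. Here $\theta\sigma>s_0^{-3/2}$. Put
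$m=\lceil2\pi s_0^{3/2}\sigma\rceil$ and $J=\{z,\ldots,z+m-1\}$. Then
\[
\Bigl|\sum_{u\in J}e^{\ii\theta u}\Bigr|\le\pi/\theta\le m/2.
\]
By \eqref{A3}, $\P_z\{Z_1=u,Z_2=z'\}\ge c_4/m^2$ for all $u,z'\in J$. Separating
this constant part from the joint law of $(Z_1,Z_2)$, we find that the sum in
\eqref{eq:block} is at most $1-c_4+c_4/2$.
\end{proof}

\begin{proposition}\label{prop:cf}
For every profile chain, and all $h,q\ge1$ and $0<|\theta|\le\pi$,
\[
|\E_he^{\ii\theta S}|\le C_q\bigl(|\theta|h^{3-\beta}\bigr)^{-q}.
\]
\end{proposition}

\begin{proof}
We may assume that $\theta>0$ and $\lambda=\theta h^{3-\beta}\ge\lambda_0$. Take
$t$ from Lemma~\ref{lem:block} and put $r=\lceil\lambda^{1/4}\rceil$. Given
$Z_t,Z_{2t},\ldots,Z_{rt}$, the first $r$ blocks of length $t$ and the rest of the
path are independent. Hence
\[
|\E_he^{\ii\theta S}|\le\E_h\prod_{l=0}^{r-1}\psi_l,\qquad
\psi_l:=\bigl|\E\{e^{\ii\theta(Z_{lt+1}+\cdots+Z_{lt+t})}
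\mid Z_{lt},Z_{lt+t}\}\bigr|.
\]
All blocks but at most one consist of steps from a single outward or inward
family. For these blocks, \eqref{eq:block} says that
$\E\{\psi_l\mid Z_0,\ldots,Z_{lt}\}\le1-c$ on $\{|Z_{lt}-h|\le h/2\}$. Successive
conditioning and Lemma~\ref{lem:band} give
\[
|\E_he^{\ii\theta S}|\le(1-c)^{r-1}+C_q(rt/h^{2-\beta})^{4q}\le C_q\lambda^{-q}.
\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:stack} and \ref{thm:cross}}\label{sec:proofs}

Proposition~\ref{prop:cf} is weak when the chain starts near $0$. However, a
chain with a large area is very likely to reach a high level. This leads to a
bound which is uniform in the starting point.

\begin{lemma}\label{lem:uniform}
For all $k\ge0$ and $j,n\ge1$,
\[
n\P\{T_{k,j}=n\}\le C\,\P\{T_{k,j}\le2n\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $T=T_{k,j}$ and $S=S^++S^-$. Fix a smooth function $\chi:\R\to[0,1]$ with
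support in $[1/2,2]$ and $\chi(1)=1$. Put
$\Psi(\theta)=\E e^{\ii\theta S}\chi(T/n)$. By \eqref{eq:rk} and Fourier inversion,
\[
\P\{T=n\}\le\frac1{2\pi}\int_{-\pi}^\pi|\Psi(\theta)|\,d\theta.
\]
Clearly $|\Psi|\le\P\{T\le2n\}$. Since
$\int_0^\infty\min(p,\lambda^{-2})d\lambda=2\sqrt p$, it suffices to prove that
\begin{equation}\label{eq:Psi}
|\Psi(\theta)|\le C\lambda^{-2},\qquad\mbox{where }\lambda:=n|\theta|.
\end{equation}

We may assume that $\lambda$ is large. Define $\ell$ by
$\ell^{3-\beta}=n\lambda^{-1/2}$. Then $\ell\ge1$, because $n\ge\lambda/\pi$. Let
$\mathcal E^\pm$ be the event that $Z_i^\pm\ge\ell$ for some $i\ge0$, and put
$\mathcal E=\mathcal E^+\cup\mathcal E^-$.

Outside $\mathcal E$ we have $T\le2\ell(1+\tau_\ell^++\tau_\ell^-)$. Since
$n/\ell=\ell^{2-\beta}\lambda^{1/2}$, Lemma~\ref{lem:green}(iii) gives
\begin{equation}\label{eq:low}
\P\{\mathcal E^c,\ T\ge n/2\}\le Ce^{-c\sqrt\lambda}.
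\end{equation}

On $\mathcal E^+$, condition on $Z^-$ and on $Z^+$ up to its first entrance to
$[\ell,\infty)$. The rest of $Z^+$ is a profile chain, so
Proposition~\ref{prop:cf} applies to it. On $\mathcal E^-\setminus\mathcal E^+$,
do the same with the chains interchanged. If $|u|\le\lambda/4$, the distance from
$\theta+2u/n$ to $2\pi\Z$ is at least $|\theta|/2$. For such $u$ we obtain
\[
\bigl|\E\{e^{\ii(\theta+2u/n)S};\ \mathcal E\}\bigr|
\le C(|\theta|\ell^{3-\beta})^{-4}=C\lambda^{-2}.
\]
Write $\chi(t)=\int\widehat\chi(u)e^{\ii ut}du$, where $\widehat\chi$ decreases
faster than any power. Using \eqref{eq:rk} again, we get
\[
\bigl|\E\{e^{\ii\theta S}\chi(T/n);\ \mathcal E\}\bigr|
\le C\lambda^{-2}+\int_{|u|>\lambda/4}|\widehat\chi(u)|\,du\le C\lambda^{-2}.
\]
Together with \eqref{eq:low}, this proves \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
By reflection we may take $k\ge0$. Put $S=S^++S^-$. By
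Proposition~\ref{prop:weak}, $S/n\Rightarrow\mathcal T_{x,y}/2$. The chain $Z^-$
starts at $\lceil j/2\rceil\sim yH$, so Proposition~\ref{prop:cf} gives
\[
|\E e^{\ii uS/n}|\le C_y(1+|u|)^{-2}\quad\mbox{for }|u|\le\pi n.
\]
The limit therefore has an integrable characteristic function and a continuous
density. By the parity assumption, $m=(n-j+k)/2$ is an integer, and $m/n\to1/2$.
By dominated convergence,
\[
n\P\{T_{k,j}=n\}=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{-\ii um/n}\,
\E e^{\ii uS/n}\,du
\]
tends to the density of $\mathcal T_{x,y}/2$ at $1/2$. This is \eqref{eq:cross}.

In view of Lemma~\ref{lem:uniform}, for \eqref{eq:dom} it is enough to bound
$\P\{T_{k,j}\le2n\}$. Since $S^-\ge k$, we have $T_{k,j}\ge S^-$. Start a profile
chain at $h\ge H$. If it stays at or above $h/2$ for $t=\lfloor4n/h\rfloor+1$
steps, its area exceeds $2n$. As $t/h^{2-\beta}\le5H/h$, Lemma~\ref{lem:band}
gives
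\begin{equation}\label{eq:tall}
\P_h\Bigl\{\sum_{i\ge1}Z_i\le2n\Bigr\}\le C_q(H/h)^q.
\end{equation}
This proves that $\P\{T_{k,j}\le2n\}$ decreases faster than any power of $j/H$.

For $k\ge N$, define $\ell\ge H$ by $\ell^{2-\beta}=\sqrt{kN}$. The chain $Z^-$
cannot hit $0$ in its first $k$ steps. Apply Lemma~\ref{lem:green}(iii) with
$t=k$, and then \eqref{eq:tall} at time $\tau_\ell$. We get
\[
\P\{S^-\le2n\}\le Ce^{-c\sqrt{k/N}}+C_q(N/k)^{q/(4-2\beta)}.
\]
Since $q$ is arbitrary, \eqref{eq:dom} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stack}]
For $y>0$, let $j(y)$ be the one of the numbers $2\lfloor yH\rfloor+1$ and
$2\lfloor yH\rfloor+2$ for which $T_{k,j}$ has the parity of $n$. Since $NH=n$,
\[
N\mathcal H_k\{n\}=\int_0^\infty n\P\{T_{k,j(y)}=n\}\,dy.
\]
By Theorem~\ref{thm:cross} and dominated convergence,
$N\mathcal H_k\{n\}\to\varphi(x)$ along every sequence with $n\to\infty$ and
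$k/N\to x$. Hence $\varphi$ is continuous and the convergence is locally uniform.
Moreover, \eqref{eq:dom} gives $N\mathcal H_k\{n\}\le C_q(1+|k|/N)^{-q}$ for every
$q$. With \eqref{eq:renewal}, this proves \eqref{eq:llt}. Finally,
$\sum_k\mathcal H_k\{n\}=1$ yields $\int\varphi=1$, and $\varphi(0)>0$ by
\eqref{eq:phi0}.
\end{proof}

\section{Self-interacting and excited walks}

To prove Theorem~\ref{thm:sirw} we verify \eqref{A1}--\eqref{A4}. Put $v=1/w$.
The parameters will be as follows:
\[
\begin{array}{l|c|c|c|c}
&\beta&b&\mbox{outward }\delta&\mbox{inward }\delta\\ \hline
\mbox{(E)},\ \kappa=1&0&b_g&1&1\\
\mbox{(E)},\ \kappa<1&1-\kappa&1/(2^\kappa g\kappa)&1&1\\
\mbox{(P)}&1&2/(2\alpha+1)&1&1\\
\mbox{(F)}&1&2&2\vartheta&2-2\vartheta
\end{array}
\]
In the last row $\vartheta:=\sum_{i\ge0}(v(2i+1)-v(2i))$. If $v$ is
non-increasing then $\vartheta\le0$, and if $v$ is non-decreasing then
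$\vartheta\le1-v(0)<1$. So \eqref{A4} holds in every row, and
$(2-\beta)/(3-\beta)$ is the exponent $\nu$ of Theorem~\ref{thm:sirw}.

\subsection{Moments and local bounds}

Suppose the walk is at $x$, having made $r$ right and $l$ left steps from $x$.
The crossing numbers of the right and left edges are then $(2r,2l+1)$ if $x>0$,
$(2r,2l)$ if $x=0$, and $(2r+1,2l)$ if $x<0$. Thus the walk is driven by
independent stacks, which are generalised P\'olya urns~\cite{T96}.

We realise each urn by Rubin's exponential clocks~\cite{D90}. Let $\eta_j$ be
independent standard exponential variables. Put
\[
\Gamma_m:=\sum_{1\le j\le m/2}\eta_jv(m-2j),\qquad V(m):=\E\Gamma_m,\qquad
Q(a,m):=\P\{\Gamma_a<\Gamma_m'\},
\]
where primes denote independent copies and empty sums are $0$. At a positive
site, the $r$th right step occurs at a clock time distributed as $\Gamma_{2r}$,
and the $l$th left step at a time distributed as $\Gamma_{2l+1}'$. Since
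$\inf v>0$, neither clock explodes. So each stack has infinitely many entries of
each sign, and every finite word clearly has positive probability.

Put $m=2h+1$ for outward jumps and $m=2h$ for inward jumps. In both cases
\begin{equation}\label{eq:Q}
\P\{\xi(h)\ge i\}=Q(m+2i-1,m),\qquad\P\{\xi(h)\le-i\}=Q(m,m-2i+1).
\end{equation}
For central jumps, $\P\{\xi(h)\ge i\}=Q(2h+2i,2h)$.

\begin{lemma}\label{lem:urn}
Condition \eqref{A1} holds for all the weights considered. If $\beta>0$, then
\eqref{A3} and the second relation in \eqref{A2} also hold.
\end{lemma}

\begin{proof}
In each case $v(i)\le Cv(m)$ for $i\le m+1$, and
\[
\sum_{i<m}v^2(i)\le C(m+1)^\beta v^2(m),\qquad|V(m+1)-V(m)|\le Cv(m).
\]
The last bound holds because $V(m+1)-V(m)$ is an alternating sum of eventually
monotone terms. By the Marcinkiewicz--Zygmund inequality, for
$m'\in\{m,m+1\}$ the $L^q$ norm of $(\Gamma_m'-\Gamma_{m'})/v(m)$ is at most
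$C_q(m+1)^{\beta/2}$. In law, $\Gamma_{m+u}$ is such a $\Gamma_{m'}$ plus
$\lfloor u/2\rfloor$ independent exponential variables with means at least
$cv(m)$. Hence
\begin{equation}\label{eq:Qtail}
Q(m+u,m)\le C_q\bigl((m+1)^{\beta/2}/u\bigr)^q\quad\mbox{for all }m\ge0,\ u\ge1.
\end{equation}
This bounds both tails of all six jumps and proves \eqref{A1}.

Let $\beta>0$ and put $s=m^{\beta/2}$. We have
\[
\sum_{1\le j\le m/2}\frac{v^2(m-2j)}{v^2(m)}\sim Bs^2.
\]
In cases (P) and (F) this follows from Karamata's theorem, with
$B=1/(4\alpha+2)$; we set $\alpha=0$ in case (F). In case (E) it follows by
comparison with a geometric series, with $B=1/(4g\kappa)$. Also
$v(m+i)\sim v(m)$ uniformly for $i=O(s)$.

Let $u/s\to x\in\R$ and $\Delta=(\Gamma_m'-\Gamma_{m+u})/v(m)$. By Lyapunov's
theorem, $\Delta/s$ converges to the normal law with mean $-x/2$ and variance
$2B$. By \eqref{eq:Q}, $\xi(h)/s$ converges to the centred normal law with
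variance $2B$. Together with \eqref{A1}, this gives
$\E\xi^2(h)\sim2Bm^\beta$. Thus $b=2^{1+\beta}B$, as in the table.

The density of $\Delta/s$ is log-concave, being a convolution of log-concave
densities. Log-concave densities which converge weakly to a normal law converge
uniformly \cite[Proposition~2]{CS}. Hence $\P\{0<\Delta\le1\}\ge c/s$, uniformly
for bounded $u/s$ and large $m$. Taking $u=2i-1$, and $\eta$ an independent
standard exponential variable, we get
\[
\P\{\xi(h)=i\}=\P\{0<\Delta\le\eta\,v(m+u)/v(m)\}\ge ce^{-2}/s.
\]
This is \eqref{A3}.
\end{proof}

\subsection{The drift}

\begin{proof}[Proof of Theorem \ref{thm:sirw}]
It remains to find the asymptotics of $\E\xi(h)$, and to complete the case
$\kappa=1$. Note that $\delta=1$ is equivalent to $\mu=\beta b/4$.

\underline{Cases (P) and (F).} We use an identity of T\'oth~\cite{T96}:
\begin{equation}\label{eq:toth}
\E V(m-1+2\xi(h))=V(m).
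\end{equation}
To see it, let $K(t)$ count the rings of one clock by time $t$, and let
$a_0,a_1,\ldots$ be its mean holding times. Then
$a_i\P\{K(t)>i\}=\int_0^t\P\{K(u)=i\}du$. Summing over $i$ gives
$\E\sum_{i<K(t)}a_i=t$, and taking $t=\Gamma_m'$ gives \eqref{eq:toth}.

Since $V(a+2)-V(a)=v(a)$, we have, uniformly for $|i|\le m^{2/3}$,
\[
\frac{V(m-1+2i)-V(m-1)}{v(m)}=i+(\alpha+o(1))\frac{i^2}m+O\Bigl(\frac{|i|}m\Bigr).
\]
Larger jumps contribute $o(1)$ to the expectation, by \eqref{A1} and the
polynomial growth of $V$. Put $d(m)=V(m)-V(m-1)$. As
$\E\xi^2(h)/m\to1/(2\alpha+1)$, the identity \eqref{eq:toth} yields
\[
\E\xi(h)=\frac{d(m)}{v(m)}-\frac{\alpha}{2\alpha+1}+o(1).
\]
In case (P),
\[
d(m+2)-d(m)=v(m)-v(m-1)\sim\tfrac12(v(m+2)-v(m)).
\]
By Stolz's theorem $d(m)/v(m)\to1/2$, so $\mu=1/(4\alpha+2)=b/4$. In case (F),
$d(2h+1)\to\vartheta$ and $d(2h)=v(2h-1)-d(2h+1)\to1-\vartheta$. Here
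$\delta=2\mu$, which gives the last row of the table.

In case (E) we start instead from the following consequence of \eqref{eq:Q}:
\begin{equation}\label{eq:drift}
\E\xi(h)=\sum_{u\ge1,\ u\ {\rm odd}}\bigl(Q(m+u,m)-Q(m,m-u)\bigr).
\end{equation}

\underline{Case (E), $\kappa=1$.} Put $\Gamma=\sum_{j\ge1}\eta_je^{-2gj}$. The
variables $\Gamma_m/v(m)$ and $\Gamma_{m+u}/v(m)$ are obtained from $\Gamma$ and
$e^{gu}\Gamma$ by deleting terms of total mean $O(e^{-gm})$. The first term of
$\Gamma'$ has a bounded density. So, uniformly in $u\ge1$,
\[
Q(m+u,m)=\P\{e^{gu}\Gamma<\Gamma'\}+O(e^{-gm}).
\]
In \eqref{eq:drift}, use this for $u\le m/2$ and \eqref{eq:Qtail} for $u>m/2$.
We obtain $\E\xi(h)=o(1/h)$, that is, $\mu=0$. We also see that outward and inward
jumps have a common weak limit.

This limit is identified as in~\cite{T95}. Consider the walk on $\Z$, started at
$0$, which steps up from $i$ with probability $p(i)=1/(1+e^{g(2i-1)})$ and down
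otherwise. The outward jump $\xi(h)$ is its position just after the $h$th downward
step. These positions form an irreducible aperiodic Markov chain. Its invariant
law $\pi(i)$ is proportional to the stationary flow of the walk from $i+1$ to
$i$. By reversibility,
\[
\pi(i)/\pi(i-1)=p(i)/(1-p(i))=e^{-g(2i-1)}.
\]
So $\pi(i)$ is proportional to $e^{-gi^2}$. This gives \eqref{A3} and, with
\eqref{A1}, $b=b_g$.

\underline{Case (E), $\kappa<1$.} By \eqref{eq:Qtail}, the terms of
\eqref{eq:drift} with $u>s^{3/2}$ contribute $o(1/m)$. Let $1\le u\le s^{3/2}$.
We interpolate between the two probabilities in \eqref{eq:drift}. Extend $v$ to
real arguments by $v(t)=\exp(gt^\kappa)$. For $t\in[m-u,m]$ and $1\le j\le m/4$,
put
\[
\phi(y)=\frac{v(t-y)}{v(t)},\qquad a_j=\phi(2j-u),\qquad d_j=\phi(2j),
\]
and
\[
P_u(t):=\P\Bigl\{\sum_j\eta_j'd_j-\sum_j\eta_ja_j>0\Bigr\}.
\]
The omitted terms, with $j>m/4$, have total mean $O(m^{-q})$ for every $q$. The
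variable in braces has a bounded density. Hence $Q(t+u,t)=P_u(t)+O(m^{-q})$ for
$t=m$ and $t=m-u$. With a dot for the derivative in $t$, this gives
\begin{equation}\label{eq:drift2}
\E\xi(h)=\sum_{u\le s^{3/2},\ u\ {\rm odd}}\ \int_{m-u}^m\dot P_u(t)\,dt+o(1/m).
\end{equation}

Put $r(t)=v'(t)/v(t)=g\kappa t^{-\beta}$ and $\gamma=r(m)=1/(4Bs^2)$. Then
$\gamma u\to0$ and $\gamma m\to\infty$. We have $\phi(y)\le e^{-r(t)y}$ by
concavity of $t^\kappa$, and $\dot\phi(y)=\phi(y)(r(t-y)-r(t))$. Consider the four
functions
\[
\phi(y),\qquad-\phi'(y)/\gamma,\qquad m\dot\phi(y),\qquad m\dot\phi'(y)/\gamma.
\]
On $[-u,m/2]$ they are bounded in absolute value by $Ce^{-\gamma y/2}$. As
$\gamma y\to x$ they converge, uniformly in $u$ and $t$, to
\[
e^{-x},\qquad e^{-x},\qquad\beta xe^{-x},\qquad\beta(1-x)e^{-x}.
\]
Write $a_j-d_j=-\int_0^u\phi'(2j-y)dy$, and likewise for $\dot a_j-\dot d_j$.
Riemann sums of mesh $2\gamma$ now give
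\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_j(a_j-d_j)&\sim u/2,&\qquad\sum_j(a_j^2+d_j^2)&\sim2Bs^2,\\
\sum_j(\dot a_j-\dot d_j)&=o(u/m),&
\sum_j(a_j\dot a_j+d_j\dot d_j)&\sim\beta Bs^2/m.
\end{aligned}
\end{equation}
The third relation uses $\int_0^\infty(1-x)e^{-x}dx=0$. The last sum remains
$O(s^2/m)$ if its terms are replaced by their absolute values.

Let $\Phi(z)=\prod_j(1-zd_j)^{-1}(1+za_j)^{-1}$. By Laplace inversion,
$P_u(t)=(2\pi\ii)^{-1}\int\Phi(z)z^{-1}dz$ along the line ${\rm Re}\,z=1/s$.
Differentiating, we get
\begin{equation}\label{eq:Pdot}
\dot P_u(t)=\frac1{2\pi\ii}\int\Phi(z)\biggl[\sum_j(\dot d_j-\dot a_j)
+z\sum_j\Bigl(\frac{d_j\dot d_j}{1-zd_j}+\frac{a_j\dot a_j}{1+za_j}\Bigr)\biggr]dz.
\end{equation}
Put $z=\zeta/s$ with $\zeta=1+\ii y$. By \eqref{eq:sums},
$\Phi(1/s)\le Ce^{-cu/s}$. At least $cs^2$ of the $d_j$ exceed $1/2$, so
\[
|\Phi(z)|\le\Phi(1/s)\Bigl(1+\frac{y^2}{4s^2}\Bigr)^{-cs^2}
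\le\frac{Ce^{-cu/s}}{(1+y^2)^2}.
\]
The denominators in \eqref{eq:Pdot} have modulus at least $1/2$. This justifies
the differentiation and shows that
\[
m|\dot P_u(t)|\le C(1+u/s)e^{-cu/s}.
\]
If $u/s\to x$, then $\Phi(\zeta/s)\to\exp(-\zeta x/2+B\zeta^2)$. By
\eqref{eq:sums} and dominated convergence,
\[
m\dot P_u(t)\to\frac{\beta B}{2\pi\ii}\int_{{\rm Re}\,\zeta=1}
\zeta e^{-\zeta x/2+B\zeta^2}d\zeta=-\beta B\,\psi'(x/2),
\]
where $\psi$ is the centred normal density with variance $2B$. Dominated
convergence in \eqref{eq:drift2} finally gives
\[
\E\xi(h)\sim-\frac{\beta Bs^2}{2m}\int_0^\infty x\psi'(x/2)\,dx
=\beta Bm^{\beta-1}\sim\frac{\beta b}4h^{\beta-1}.
\]
Thus \eqref{A1}--\eqref{A4} hold in all cases, and Theorem~\ref{thm:stack}
applies.
\end{proof}

\subsection{Excited random walks}

\begin{proof}[Proof of Example \ref{ex:cookie}]
Under the annealed law the stacks are independent and identically distributed.
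Every finite word has positive probability, and the entries after the $M$th are
fair coin tosses. Let $h>M$, and condition on the first $M$ entries. If they
contain $r$ pluses and $l$ minuses, then $R_x(h)-r$ is a sum of $h-l$ independent
geometric variables on $\Z^+$ with mean $1$ and variance $2$. Since
$\E(r-l)=\vartheta$, we get $\E R_x(h)=h+\vartheta$. Similarly,
$\E L_x(h)=h-\vartheta$.

Conditions \eqref{A1} and \eqref{A2} follow with $\beta=1$ and $b=2$, and
\eqref{A3} follows from the local limit theorem for independent summands. The
values of $\delta$ are $\pm2\vartheta$ for the outward families and
$2\mp2\vartheta$ for the inward ones. So \eqref{A4} is the condition
$|\vartheta|<1$, and Theorem~\ref{thm:stack} applies.
\end{proof}

\end{document}
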